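# Higher Weyl vectors and finite dimensional representations of affine Hecke algebras of indefinite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite dimensional simple spherical modules of the graded affine Hecke algebra of a Coxeter group of indefinite type, of rank at least 3 and with nondegenerate form, for all parameters. We prove that the weights of all its finite dimensional modules form a finite set. As an application, we find all real parameters at which the formal constant term of a Borel Eisenstein series on $E_n$, $n\ge 10$, collapses to a nonzero finite sum.

## Introduction

Every Kac–Moody root datum has an affine Hecke algebra [GG], which contains the Iwahori–Hecke algebra of the Kac–Moody group over a local field [BKP], [BGR]. Its graded version $\mathbf H$ is generated by the Weyl group $W$ and a polynomial ring, and makes sense for any Coxeter group. Call a module *spherical* if it is generated by a vector fixed by $W$.

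The finite dimensional modules depend sharply on the type. In finite type every simple module is finite dimensional, and they are classified for equal parameters in [KL]. In affine type one gets a double affine Hecke algebra. Varagnolo and Vasserot [VV] proved that finite dimensional spherical modules then occur at the slopes whose denominator is an elliptic number. Etingof [E] treated unequal parameters, and Oblomkov and Yun [OY] gave a formula for the dimensions.

In indefinite type the known results concern principal series, see [H]. We know of no classification of finite dimensional modules there. There is, however, evidence from string theory. Fleig and Kleinschmidt [FK1] found by computer that the constant terms of a few Eisenstein series on $E_{10}$ and $E_{11}$ are finite sums, with 11 and 65 terms for the two which matter on $E_{10}$. They asked for a rigorous determination of such parameters [FK2, sec. 3].

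We prove two general theorems. In both, $W$ is irreducible of indefinite type, of rank $n\ge3$, with nondegenerate form.

The first one, Theorem 2.5.1, classifies the spherical modules. Call $D\ge0$ a *Weyl number* if there is a homogeneous polynomial $\rho_{2D+1}$ of degree $2D+1$ such that
$$\rho_{2D+1}(v)-\rho_{2D+1}(s_iv)=k_i(\alpha_i,v)^{2D+1}$$
for all simple roots $\alpha_i$, where the $k_i$ are the parameters of $\mathbf H$. For $D=0$ this is the Weyl vector. To each Weyl number we attach an explicit module $M_D$, realized on the harmonic polynomials of degree $\le D$. Every finite dimensional simple spherical module is one of them. Thus Weyl numbers take the place of elliptic numbers.

The proof runs as follows. The group $W$ is Zariski dense in the orthogonal group, which leaves only one possible shape for a submodule of the polynomial representation. Such a submodule splits an extension of $W$-modules, and the splitting yields the Weyl polynomials. Conversely, these polynomials give a meaning to the divergent sum over positive roots in Drinfeld's presentation of $\mathbf H$ [D]. Invariant theory then reduces the defining relations to a triangular linear system.

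The second one, Theorem 2.2.1, concerns all modules. Only finitely many weights occur in finite dimensional $\mathbf H$-modules, and the quotient of $\mathbf H$ by an eigenvalue of the Casimir element is a simple algebra, with finitely many exceptions. Both statements fail in finite and in affine type. The proof rests on non-amenability.

For simply laced diagrams and equal parameters we compute everything, with no assumption on the form, see Theorem 3.3.2. The dimensions of the finite dimensional simple spherical modules are as follows.

| diagram of indefinite type | dimensions |
|---|---|
| $E_n$, $n\ge10$ | $1,\ n+1,\ n(n+3)/2$ |
| any other star, or a complete graph with legs | $1,\ n+1$ |
| all the others | $1$ |

In section 4 we transfer this to the $p$-adic Hecke algebra and answer the question of Fleig and Kleinschmidt for real parameters. On $E_n$ exactly three constant terms collapse, up to scalars. They are those of the constant function and of the two series proposed for the couplings $R^4$ and $\partial^4R^4$.

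We do not classify the non-spherical modules. Our results on Eisenstein series concern Langlands' formal expression for the constant term, and no convergence is claimed. We do not address the question on supercuspidal representations raised in [VV].

## Notation

Let $V_{\mathbb R}$ be a real vector space with basis $\alpha_1,\dots,\alpha_n$ and a symmetric bilinear form such that $(\alpha_i,\alpha_i)=2$. For $i\ne j$ we assume that either $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$ for an integer $m_{ij}\ge2$, or $(\alpha_i,\alpha_j)\le-2$. Every symmetrizable Kac–Moody datum gives such a basis, after rescaling the roots.

Let $V$ be the complexification, and $\bar V$ its quotient by the radical of the form. If $(\alpha,\alpha)=2$, put $s_\alpha(x)=x-(x,\alpha)\alpha$. The $s_i=s_{\alpha_i}$ generate a Coxeter group $W$. By a root we mean a real root.

We always assume that the diagram $\Gamma$ is connected, that the form is not positive semidefinite, and that $\dim\bar V\ge3$. **The form is assumed nondegenerate, except in 1.1.1, 1.2.1, 2.3, 3.1 and 3.3.2.**

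Fix $k_i\in\mathbb C$ with $k_i=k_j$ when $m_{ij}$ is odd, and put $k_{w\alpha_i}=k_i$. Let $\omega_i$ be the fundamental weights and $\rho=\sum k_i\omega_i$.

## Contents

1. Reflection groups of indefinite type
2. Finite dimensional representations of graded Hecke algebras
3. Computations in the simply laced case
4. $p$-adic Hecke algebras and Eisenstein series

A. Appendix

## 1. Reflection groups of indefinite type

### 1.1. Reminder on harmonic polynomials

**1.1.1. Proposition.** *The image of $W$ in $O(\bar V)$ is Zariski dense and is not relatively compact.*

This is due to Benoist and de la Harpe [BH] for the Tits form. See also [ADLM]. A proof is given in A.1.

Consequently, in rational $O(\bar V)$-modules, $W$-stable subspaces are $O(\bar V)$-stable and $W$-equivariant maps are $O(\bar V)$-equivariant. Moreover no proper nonzero subspace of $\bar V$ has a finite $W$-orbit, since $SO(\bar V)$ acts irreducibly.

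Let $S=\bigoplus S^d$ be the symmetric algebra of $V$, viewed as the ring of polynomial functions on $V$. Put $Q=\sum x_a^2$, where $(x_a)$ is an orthonormal basis. Let $\nabla_x$ be the derivation such that $\nabla_xy=(x,y)$, and put $L_{xy}=x\nabla_y-y\nabla_x$.

Let $Y=\bigoplus Y_d$ be the graded ring $S/(Q)$. We identify $Y_d$ with the space of harmonic polynomials of degree $d$. It is spanned by the powers $\xi^d$ of isotropic vectors. The $Y_d$ are irreducible, pairwise non-isomorphic $O(V)$-modules. Let $x^+:Y_d\to Y_{d+1}$ be the multiplication by $x$, and $x^-:Y_d\to Y_{d-1}$ the operator $\nabla_x$.

**1.1.2. Lemma.** *(a) An equivariant map $V\otimes Y_d\to Y_{\le d}$ is a multiple of $x\otimes f\mapsto x^-f$.*

*(b) An equivariant map $\Lambda^2V\to\mathrm{End}(Y_d)$ is a multiple of $x\wedge y\mapsto L_{xy}$.*

*(c) On $Y_d$ we have*
$$x^+y^--y^+x^-=L_{xy},\qquad x^-y^+-y^-x^+=-\frac{n+2d}{n+2d-2}\,L_{xy}.$$

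*Proof.* Apply the map to $\xi^d$ and evaluate at an isotropic vector $\eta$. By the first fundamental theorem of invariant theory, the result is a polynomial in the scalar products of the vectors involved. Counting degrees, it is a multiple of $(x,\xi)(\xi,\eta)^{d-1}$ in (a), and of $\big((x,\xi)(y,\eta)-(y,\xi)(x,\eta)\big)(\xi,\eta)^{d-1}$ in (b). Part (c) follows from the formula $y^+f=yf-Q\nabla_yf/(n+2d-2)$ for $f$ harmonic of degree $d$. ∎

### 1.2. Higher Weyl vectors

**1.2.1. Definition.** A *Weyl polynomial* of odd degree $d$ is a homogeneous polynomial function $\rho_d$ of degree $d$ on $V$ such that
$$\rho_d(v)-\rho_d(s_iv)=k_i(\alpha_i,v)^d\qquad\text{for all }i.$$
Let $\mathrm{WN}$ be the set of *Weyl numbers*, that is, of the $D\ge0$ for which $\rho_{2D+1}$ exists.

The linear form with $\rho_1(\alpha_i)=k_i$ shows that $0\in\mathrm{WN}$.

Let $\mathcal C$ be the quadric $(\alpha,\alpha)=2$. Let $F_D=Y_1\oplus Y_3\oplus\dots\oplus Y_{2D+1}$ be the space of functions on $\mathcal C$ given by odd polynomials of degree $\le 2D+1$.

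**1.2.2. Lemma.** *(a) We have $D\in\mathrm{WN}$ iff there is a linear form $R$ on $F_D$ such that $R(f)-R(f\circ s_i)=k_if(\alpha_i)$ for all $f$ and $i$.*

*(b) The form $R$ is unique. The set $\mathrm{WN}$ is an interval, and the forms $R$ for different $D$ agree.*

*(c) For $w\in W$ we have $R(f)-R(f\circ w)=\sum k_\alpha f(\alpha)$, where the sum runs over the roots $\alpha>0$ with $w^{-1}\alpha<0$.*

*Proof.* Restriction to $\mathcal C$ identifies $S^{2D+1}$ with $F_D$. So the formula $\rho_{2D+1}(v)=R((v,\cdot)^{2D+1})$ identifies linear forms on $F_D$ with homogeneous polynomials, and (a) follows. The difference of two solutions is $W$-invariant, hence invariant under $-1\in O(V)$, hence zero. This gives (b). Part (c) follows by induction on the length of $w$. ∎

We write $R(f(\alpha))$ for $R(f)$, and we allow $f$ to be vector valued. For instance $R(\alpha)=\rho$.

**1.2.3. Remark.** For a finite Coxeter group, $R(f)=\frac12\sum_{\alpha>0}k_\alpha f(\alpha)$ is a solution for every $D$. In general $R$ is a regularization of this sum. A Weyl polynomial is a quasi-invariant for the simple reflections, in the sense of [FV]. Wall-crossing formulas of the same kind occur for Lorentzian theta lifts [B, sec. 10].

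## 2. Finite dimensional representations of graded Hecke algebras

### 2.1. Reminder on graded Hecke algebras

The algebra $\mathbf H$ is generated by $\mathbb CW$ and $S$, with the relations
$$s_ix-s_i(x)s_i=k_i(x,\alpha_i),\qquad x\in V.\tag{2.1.1}$$
Put $\partial_\alpha f=(f-s_\alpha f)/\alpha$ and $\partial_i=\partial_{\alpha_i}$. Then $s_if-s_i(f)s_i=k_i\partial_if$ for $f\in S$. In particular $Q$ is central.

The *polynomial representation* $\mathbf P$ is the space $S$, with
$$s_i\cdot f=s_i(f)+k_i\partial_if=f-(\alpha_i-k_i)\partial_if.$$
The braid relations involve only finite dihedral groups, for which they are known [L], [KR]. This formula defines a map from $\mathbf H$ to $\mathrm{Frac}(S)\rtimes W$ which is triangular for the Bruhat order. Hence $W$ is a basis of $\mathbf H$ over $S$.

The spherical modules are the quotients of $\mathbf P$. The submodules of $\mathbf P$ are the ideals stable under the operators $(\alpha_i-k_i)\partial_i$. For $c\in\mathbb C$ we put $\mathbf H_c=\mathbf H/(Q-c)$ and $\mathbf P_c=\mathbf P/(Q-c)$.

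Call the hyperplanes $(\lambda,\alpha_i)=\pm k_i$ the *$i$-walls*. A subset $Z\subset V$ is *saturated* if $s_i\lambda\in Z$ for every $i$ and every $\lambda\in Z$ outside the $i$-walls. The *support* of a module is the zero set of its annihilator in $S$. For a finite dimensional module it is the set of weights.

**2.1.2. Lemma.** *(a) The support of a module is saturated.*

*(b) The weights of a finite dimensional indecomposable module lie in a single $W$-orbit.*

*(c) In a finite dimensional module we have $\mathrm{tr}(\alpha_i)=k_i\,\mathrm{tr}(s_i)$.*

*Proof.* The intertwiner $\psi_i=\alpha_is_i-k_i$ satisfies $\psi_if=s_i(f)\psi_i$ and $\psi_i^2=k_i^2-\alpha_i^2$. So if $f$ kills the module, then so does $s_i(f)(k_i^2-\alpha_i^2)$. This gives (a).

Since $s_i$ commutes with $s_i$-invariant polynomials, it maps the generalized weight space $M_\lambda$ into $M_\lambda+M_{s_i\lambda}$. This gives (b). For (c), take the trace of $s_i\alpha_is_i+\alpha_i=2k_is_i$. ∎

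### 2.2. Finiteness of the set of weights

Let $\Omega$ be the union of all finite saturated subsets of $V$.

**2.2.1. Theorem.** *(a) The set $\Omega$ is finite, and it contains the weights of all finite dimensional $\mathbf H$-modules. If the $k_i$ are real then $\Omega\subset V_{\mathbb R}$.*

*(b) If $c\notin Q(\Omega)$ then the algebra $\mathbf H_c$ is simple.*

We use Furstenberg's lemma [Z, cor. 3.2.2]. It says that a subgroup of $PGL(V)$ which preserves a probability measure on $\mathbb P(V)$ either is relatively compact, or has a finite orbit on the set of proper nonzero subspaces. By 1.1.1, the group $W$ preserves no such measure.

*Proof.* (a) Let $\sigma_i$ be the involution of $V$ which is the identity on the $i$-walls and is $s_i$ elsewhere. It permutes every saturated set. Suppose that $\Omega$ is infinite. Choose finite saturated sets $Z_N$ with $|Z_N|\to\infty$. For $X\subset V$ put
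$$\mathrm{vol}(X)=\lim_N|X\cap Z_N|/|Z_N|,$$
the limit being taken along a free ultrafilter. This is a finitely additive probability on all subsets of $V$. It is invariant under each $\sigma_i$ and vanishes on finite sets.

Let $d\ge1$ be the smallest dimension of an affine subspace of positive volume. Two distinct affine subspaces of dimension $d$ meet in a null set. So, for small $\epsilon>0$, the set $\mathcal F$ of affine subspaces of dimension $d$ and volume $>\epsilon$ is finite and nonempty.

Let $L\in\mathcal F$. If $L$ lies in an $i$-wall, its direction is fixed by $s_i$. Otherwise $L$ meets the $i$-walls in a null set, and $\sigma_i$ maps the rest of $L$ into $s_iL$, so that $s_iL\in\mathcal F$. Thus the directions of the elements of $\mathcal F$ form a finite $W$-stable set of nonzero subspaces. By 1.1.1 we get $d=n$.

Hence all walls are null, and $\mathrm{vol}$ is $W$-invariant. Pushing it forward from $V\setminus\{0\}$ gives a $W$-invariant positive normalized linear form on the continuous functions on $\mathbb P(V)$. This contradicts Furstenberg's lemma. So $\Omega$ is finite. It contains the weights by 2.1.2(a).

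Assume that the $k_i$ are real, and let $t\in\mathbb C$. The map $a+\sqrt{-1}\,b\mapsto a+tb$, for $a,b\in V_{\mathbb R}$, commutes with $W$ and maps each wall into itself. So it takes saturated sets to saturated sets. Since $\Omega$ is finite, we get $b=0$ on $\Omega$.

(b) The ring $S_c=S/(Q-c)$ is a domain. Let $K$ be its fraction field. By triangularity, $\mathbf H_c$ embeds in $K\rtimes W$. Let $\mathcal I$ be a nonzero two-sided ideal of $\mathbf H_c$.

The left $K$-space $K\mathcal I$ is stable under right multiplication by $S_c$, which acts on the lines $Kw$ by distinct characters. So $K\mathcal I$ contains one of these lines. Multiplying on the right by intertwiners, we get $1\in K\mathcal I$. Clearing denominators gives $\mathcal I\cap S_c\neq0$. Therefore the support $Z$ of $\mathbf H_c/\mathcal I$ is a closed saturated subset of the quadric $Q=c$, of dimension $\le n-2$.

For each $i$, the set $Z$ is the union of a closed $s_i$-stable set and of a closed subset of the $i$-walls. The asymptotic cone of the latter is fixed pointwise by $s_i$. So the asymptotic cone of $Z$ is $W$-stable, hence $O(V)$-stable. Having dimension $\le n-2$, it is contained in $\{0\}$. Thus $Z$ is finite, and $Z\subset\Omega$. If $c\notin Q(\Omega)$ then $Z$ is empty and $\mathcal I=\mathbf H_c$. ∎

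### 2.3. The obstruction

In this subsection the form may be degenerate. The spaces $S^d$, $Y_d$ and the quadric $\mathcal C$ refer to $\bar V$.

The radical of the form is central in $\mathbf H$. Let $\bar{\mathbf P}$ be the quotient of $\mathbf P$ on which it acts by a given linear form. It is filtered by the degree, with associated graded ring $\bigoplus S^d$. If $\mathcal J\subset\bar{\mathbf P}$ is a submodule, then $\mathrm{gr}\,\mathcal J$ is a $W$-stable ideal, hence an $O(\bar V)$-stable one.

**2.3.1. Proposition.** *If $\mathrm{gr}\,\mathcal J$ contains $Y_{D+1}$ but not $Y_D$, then $\{0,1,\dots,D\}\subset\mathrm{WN}$.*

For $\alpha\in\mathcal C$, view $\partial_\alpha$ and $\nabla_\alpha$ as elements of $E=\mathrm{Hom}(Y_{D+1},Y_D)$, by reducing their values modulo $Q$. The following is proved in A.2.

**2.3.2. Lemma.** *For $0\le j\le D$ there is an $O(\bar V)$-equivariant linear map $Y_{2j+1}\to E^*$, $f\mapsto\ell_f$, such that $\ell_f(\partial_\alpha)=f(\alpha)$ for all $\alpha\in\mathcal C$.*

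*Proof of 2.3.1.* Choose a complement of the radical. It identifies $\bar{\mathbf P}$ with $\bigoplus S^d$, in such a way that the root $\alpha_i$ becomes its class in $\bar V$ plus a constant $b_i$. For $f\in S^{D+1}$ we have
$$s_i\cdot f=s_i\big(f+k_i\partial_if-b_i\nabla_{\alpha_i}f\big)+(\text{terms of degree}<D),$$
where the right hand side refers to the linear action on $\bar V$.

Given $f\in Y_{D+1}$, choose an element $f+g+\cdots$ of $\mathcal J$ with $g\in S^D$. The degree $D$ part of $\mathrm{gr}\,\mathcal J$ is stable and does not contain $Y_D$, so it lies in $QS^{D-2}$. Hence the class $\sigma(f)$ of $g$ in $Y_D$ is well defined. Since $\mathcal J$ is stable under $s_i$, the element $\sigma\in E$ satisfies
$$s_i\sigma s_i-\sigma=k_i\partial_{\alpha_i}-b_i\nabla_{\alpha_i}.$$

Let $1\le j\le D$ and $f\in Y_{2j+1}$. Then $\ell_f(\nabla_\alpha)=0$, because there is no nonzero invariant pairing between $Y_{2j+1}$ and $\bar V$. So the linear form $R'(f)=-\ell_f(\sigma)$ on $Y_3\oplus\dots\oplus Y_{2D+1}$ satisfies
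$$R'(f)-R'(f\circ s_i)=k_if(\alpha_i).$$

Let $d\le D$ and $v\in V$. By equivariance, the $Y_1$-component of the function $(v,\cdot)^{2d+1}$ on $\mathcal C$ is $\gamma(v,v)^d(v,\cdot)$ for some constant $\gamma$. Let $f_v$ be the sum of the other components. Then $\gamma(v,v)^d\rho_1(v)+R'(f_v)$ is a Weyl polynomial of degree $2d+1$. ∎

### 2.4. Construction of the modules

Fix $D\in\mathrm{WN}$. Identify $Y_{\le D}$ with the quotient ring $Y/Y_{>D}$, so that $x^+=0$ on $Y_D$. The operator $s_\alpha$ on $Y_{\le D}$ is an even polynomial in $\alpha$ of degree $\le2D$. So we may define
$$R_x=R\big((x,\alpha)s_\alpha\big)\in\mathrm{End}(Y_{\le D}),\qquad x\in V.$$
It preserves each $Y_d$.

**2.4.1. Lemma.** *(a) The operators $R_x$ satisfy (2.1.1).*

*(b) If $x\mapsto\tilde x$ is an equivariant linear map $V\to\mathrm{End}(Y_{\le D})$, then $[\tilde x,R_y]=[\tilde y,R_x]$.*

*(c) There are scalars $\kappa_d$, independent of $D\ge d$, such that $[R_x,R_y]=\kappa_dL_{xy}$ on $Y_d$.*

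*Proof.* Apply 1.2.2(a) to the function $f(\alpha)=(s_ix,\alpha)s_\alpha$. We get
$$s_iR_xs_i=R_{s_ix}+k_i(x,\alpha_i)s_i,$$
which is (a). Next, $[\tilde x,s_\alpha]=(x,\alpha)\tilde\alpha s_\alpha$ on $\mathcal C$. Thus $(y,\alpha)[\tilde x,s_\alpha]$ is symmetric in $x,y$, which gives (b).

By the formula above we have
$$s_i[R_x,R_y]s_i=[R_{s_ix},R_{s_iy}]+k_i[R_z,s_i],\qquad z=(y,\alpha_i)s_ix-(x,\alpha_i)s_iy.$$
The last term vanishes by (a), because $(z,\alpha_i)=0$. So the map $x\wedge y\mapsto[R_x,R_y]$ is $W$-equivariant. Part (c) follows from 1.1.1, 1.1.2(b) and 1.2.2(b). ∎

Define
$$c_0=(\rho,\rho),\qquad c_d=c_{d-1}-(n+2d-2)\kappa_d\quad(1\le d\le D).$$
For $c\in\mathbb C$ and $x\in V$, let $X^c_x$ be the operator on $Y_{\le D}$ given by
$$X^c_x=x^++R_x+\frac{c-c_{d-1}}{n+2d-2}\,x^-\qquad\text{on }Y_d.\tag{2.4.2}$$
The last term is absent for $d=0$.

**2.4.3. Proposition.** *(a) The $X^c_x$ satisfy (2.1.1). Their commutators vanish on $Y_{<D}$, and on $Y_D$ we have*
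$$[X_x^c,X_y^c]=\frac{c-c_D}{n+2D-2}L_{xy}.$$
*If $D\geq 1$, then $\sum_a(X^c_{x_a})^2\,1=c$.*

*(b) For $c=c_D$ they make $Y_{\le D}$ a spherical $\mathbf H$-module $M_D$, on which $Q$ acts by $c_D$.*

*(c) The number $\binom{n+D-2}{D}c_D$ is obtained by applying $R\otimes R$ to the coefficient of $t^D$ in*
$$\frac{(\alpha,\beta)}{(1-t)^{n-3}\big((1+t)^2-(\alpha,\beta)^2t\big)}.$$

*Proof.* (a) Put $\tilde x=X^c_x-R_x$. It is equivariant, so (2.1.1) holds by 2.4.1(a). By 2.4.1(b), the commutator is $[\tilde x,\tilde y]+[R_x,R_y]$. Its components of degree $\pm2$ vanish. Let $t_d$ be the coefficient of $x^-$ in (2.4.2), and put $t_{D+1}=0$. By 1.1.2(c), the commutator on $Y_d$, for $d\geq 1$, is
$$\Big(t_d-\frac{n+2d}{n+2d-2}\,t_{d+1}+\kappa_d\Big)L_{xy}.$$
On $Y_0$ it is zero. This gives the stated values.

Finally $X^c_x1=x+(\rho,x)$ and $\sum_aR_{x_a}x_a=R(s_\alpha\alpha)=-\rho$. So $\sum_a(X_{x_a}^c)^2\,1=(\rho,\rho)+nt_1=c$.

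(b) This follows from (a), since the vector $1$ is fixed by $W$ and generates the module.

(c) Let $\varepsilon$ be the action of $-1\in O(V)$. It commutes with $R_x$ and anticommutes with $\tilde x$. So $\varepsilon\tilde x^2$, $\varepsilon\tilde xR_x$ and $\varepsilon R_x\tilde x$ have trace zero. Therefore
$$c_D\,\mathrm{tr}(\varepsilon)=\sum_a\mathrm{tr}(\varepsilon R_{x_a}^2)=(R\otimes R)\big((\alpha,\beta)\,\mathrm{tr}(\varepsilon s_\alpha s_\beta)\big).$$
For $g\in O(V)$, the number $(-1)^D\mathrm{tr}(\varepsilon g|Y_{\le D})$ is the coefficient of $t^D$ in $(1-t)/\det(1-tg)$. Now take $g=1$ and $g=s_\alpha s_\beta$. ∎

**2.4.4. Remark.** The passage from $x$ to $x-R_x$ is Drinfeld's change of generators [D]. Modules built on spherical harmonics also occur for the continuous Cherednik algebras of $O(n)$, see [EGG, sec. 5].

### 2.5. Classification of the spherical modules

**2.5.1. Theorem.** *(a) The proper nonzero quotients of $\mathbf P_c$ are the modules $M_D$ with $D\in\mathrm{WN}$ and $c_D=c$. The submodules of $\mathbf P_c$ form a chain. In particular $\mathbf P_c$ is simple unless $c$ lies in the finite set $\{c_D;\,D\in\mathrm{WN}\}$.*

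*(b) The finite dimensional simple spherical $\mathbf H$-modules are the $M_D$ with $D\in\mathrm{WN}$ and $c_D\notin\{c_0,\dots,c_{D-1}\}$. We have*
$$\dim M_D=\binom{n+D}{n}-\binom{n+D-2}{n}.$$

*Proof.* Let $\mathcal J$ be a proper nonzero submodule of $\mathbf P_c$, and put $M=\mathbf P_c/\mathcal J$. Then $\mathrm{gr}\,\mathcal J$ is a proper nonzero $O(V)$-stable ideal of $Y$. So it equals $Y_{>D}$ for some $D\ge0$. By 2.3.1 we have $D\in\mathrm{WN}$. If $D=0$, then $W$ acts trivially on $M$, and (2.1.1) gives $M=M_0$. Assume that $D\ge1$.

Define $\Psi:S^{\le D}\to Y_{\le D}$ by
$$\Psi(y_1\cdots y_m)=X^c_{y_1}\cdots X^c_{y_m}1,\qquad y_j\in V.$$
By 2.4.3(a) this is well defined and kills $(Q-c)S^{\le D-2}$. By (2.1.1) and induction on $m$, it is $W$-equivariant for the action of $W$ on $\mathbf P$. It induces the identity on the associated graded space $Y_{\le D}$. So it yields an isomorphism of $W$-modules $M\simeq Y_{\le D}$, under which $x$ acts on $Y_{<D}$ as $X^c_x$.

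Both $x$ and $X_x^c$ satisfy (2.1.1), so their difference is equivariant. By 1.1.2(a) it equals $u\,x^-$ on $Y_D$, for a scalar $u$. If $D=1$ then $Q\cdot1=c+nu$. If $D\geq2$ then, on $Y_{D-1}$,
$$[x,y]=-u\,\frac{n+2D-2}{n+2D-4}\,L_{xy}.$$
In both cases $u=0$. Since $x$ and $y$ commute on $Y_D$, 2.4.3(a) gives $c=c_D$. Thus $M\simeq M_D$.

Conversely $M_D$ is a quotient of $\mathbf P_{c_D}$, and the kernel is its annihilator in $S/(Q-c_D)$. If $d<D$ and $c_d=c_D$, then (2.4.2) shows that $Y_{d+1}\oplus\dots\oplus Y_D$ is a submodule of $M_D$ with quotient $M_d$. So the submodules of $\mathbf P_c$ form a chain. The set of the $c_D$ is finite by 2.2.1(a). This proves (a).

Part (b) follows, since $Q$ acts by a scalar on a finite dimensional simple module. ∎

In particular each $M_D$ is indecomposable, so its weights lie in one $W$-orbit.

## 3. Computations in the simply laced case

From now on $(\alpha_i,\alpha_j)\in\{0,-1\}$ for $i\ne j$, and $k_i=1$. The diagram $\Gamma$ contains an affine subdiagram, and the condition $\dim\bar V\ge3$ is automatic.

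A *leg* is a path attached to a vertex by one of its ends. A *star* is a single vertex with any number of legs. A *crown* is a complete graph on at least three vertices, with at most one leg at each vertex.

### 3.1. Degree three

**3.1.1. Proposition.** *We have $1\in\mathrm{WN}$ iff $\Gamma$ is a star or a crown. In this case the form is nondegenerate.*

*Proof.* Write $\rho_3(v)=B(v,v,v)$ with $B$ symmetric trilinear. The condition for $s_i$ says that $B(\alpha_i,v,v)=0$ for $v\perp\alpha_i$, and that $B(\alpha_i,\alpha_i,\alpha_i)=4$. In other words, $B(\alpha_i,v,v)=(\alpha_i,v)u_i(v)$ for a linear form $u_i$ with $u_i(\alpha_i)=2$. With $u_{ij}=u_i(\alpha_j)$, we get
$$2B(\alpha_i,\alpha_j,\alpha_l)=(\alpha_i,\alpha_j)u_{il}+(\alpha_i,\alpha_l)u_{ij}.$$
This expression is symmetric iff $u_{ij}=0$ for distinct non-adjacent vertices and the following two conditions hold.

1. For each edge $ij$ we have $u_{ij}+u_{ji}=1$.
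2. For distinct neighbours $j,l$ of $i$, the sum $u_{ij}+u_{il}$ is $1$ if $j,l$ are adjacent, and is $0$ otherwise.

Indeed, (1) is the case of a repeated index. In a triangle, the three sums in (2) must be equal, and they add up to 3 by (1).

Assume that a solution exists. Paths and cycles are not indefinite, so some vertex $i$ has three neighbours. According as they span 0, 1, 2 or 3 edges, the three values $u_{ij}$ are
$$(0,0,0),\qquad(\tfrac12,\tfrac12,-\tfrac12),\qquad(1,0,0),\qquad(\tfrac12,\tfrac12,\tfrac12).$$
In the third case $u_{ij}=1$ for the neighbour $j$ adjacent to the two others. The same argument at $j$ gives $u_{ji}=1$, against (1).

So, by (2), a vertex $i$ of degree $\ge3$ is of one of two kinds. In the first kind, all $u_{ij}$ are $0$. In the second kind, all are $\frac12$, except at most one which is $-\frac12$. Then the neighbours with value $\frac12$ form with $i$ a complete graph $K$, and the remaining neighbour is adjacent to none of them.

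An edge $ij$ with $u_{ij}\le0$ starts a leg. Indeed $u_{ji}\ge1$, so $j$ has degree $\le2$. If $j$ has another neighbour $l$ then $u_{jl}\le0$ by (2), and we continue.

Hence a vertex of the first kind makes $\Gamma$ a star. For a vertex of the second kind, (1) and (2) show that every vertex of $K$ of degree $\geq3$ is of the second kind, with the same graph $K$. So $\Gamma$ is a crown.

Conversely, let $ij$ be an edge of a leg, directed outwards, with $i$ at distance $d$ from the centre or from $K$. Put $u_{ij}=-d$ for a star and $u_{ij}=-d-\frac12$ for a crown, and put $u_{ji}=1-u_{ij}$. Put $u_{ij}=\frac12$ on the edges of $K$. This is a solution.

For a star, the form is positive definite on the span of the non-central roots. For a crown, it is a positive definite form minus the square of the sum of the coordinates in $K$. In both cases it is positive definite on a hyperplane. As it takes a negative value, it is nondegenerate. ∎

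### 3.2. Higher degrees

Fix an affine subdiagram of $\Gamma$, with null root $\delta$. Let $\Delta$ be the finite root system obtained by deleting an extending vertex. Let $r$ be its rank, $h$ its Coxeter number, $V_0$ its span, and $y:V\to V_0$ the orthogonal projection.

**3.2.1. Lemma.** *Let $D\in\mathrm{WN}$.*

*(a) For $\gamma\in V_0$ and any odd polynomial $F$ of degree $\le2D+1$ on $V_0$, we have*
$$R\big((\delta,\alpha)\,(\nabla_\gamma F)(y(\alpha))\big)=\frac12\sum_{\beta\in\Delta}(\beta,\gamma)F(\beta).$$

*(b) A polynomial of degree $\le2D+3$ has the same mean on $\Delta$ as on the real sphere through $\Delta$.*

*Proof.* We may take $\gamma$ in the root lattice of $\Delta$. The group $W$ contains the translation [K, sec. 6.5]
$$t_\gamma(v)=v+(v,\delta)\gamma-\big((v,\gamma)+\tfrac12(\gamma,\gamma)(v,\delta)\big)\delta.$$
Among the positive roots made negative by $t_\gamma^{-1}$, exactly $\max(0,-(\beta,\gamma))$ project to a given $\beta\in\Delta$. Apply 1.2.2(c) to $F\circ y$ and $t_{j\gamma}$, for $j\in\mathbb Z_{\ge0}$. Both sides are polynomials in $j$, and their linear terms give (a).

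Take $F=(v,\cdot)^{2D+1}$. The left hand side of (a) vanishes when $(v,\gamma)=0$. So the function $\sum_\beta(\beta,v)^{2D+2}$ of $v$ is constant on spheres. Averaging over $v$ shows that (b) holds for the powers $(v,\cdot)^{2D+2}$. These span all even polynomials of degree $\le2D+2$ on the sphere. Odd polynomials have mean zero on both sets. ∎

**3.2.2. Proposition.** *We have $\mathrm{WN}=\{0,1,2\}$ for $E_n$, $n\ge10$, and $\mathrm{WN}=\{0,1\}$ for the other stars and crowns.*

*Proof.* Apply 3.2.1(b) to $(v,\cdot)^{2j}$, where $v\in\Delta$ and $j=D+1$. Since $2h-4$ roots have product 1 with $v$, we get
$$2+\frac{h-2}{4^{j-1}}=rh\,\frac{1\cdot3\cdots(2j-1)}{r(r+2)\cdots(r+2j-2)}.$$
This fails in the following cases.

| $\Delta$ | $A_2$ | $D_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $D$ | 2 | 2 | 2 | 2 | 3 |
| left side | $33/16$ | $9/4$ | $21/8$ | $3$ | $39/16$ |
| right side | $15/8$ | $15/8$ | $9/4$ | $30/11$ | $15/8$ |

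An indefinite star or crown with no affine subdiagram of type $A_2$, $D_4$, $E_6$ or $E_7$ is $E_n$ with $n\ge10$. The latter contains the affine diagram of type $E_8$, so $3\notin\mathrm{WN}$.

It remains to construct $\rho_5$ for $E_n$. Take an orthogonal basis $e_0,\dots,e_n$ of a space of dimension $n+1$, with $(e_0,e_0)=-1$ and $(e_i,e_i)=1$ for $i>0$. The simple roots are the $e_{i+1}-e_i$, for $1\le i<n$, and $\beta=e_0+e_1+e_2+e_3$. This space is the sum of $V$ and a fixed line. So it is enough to solve the equations in its symmetric algebra.

Put $p_m=\sum_{i\ge1}e_i^m$ and $p'_m=\sum_{i\ge4}e_i^m$. Set
$$G_n=\frac12\sum_{1\le i<j\le n}(e_j-e_i)^5+\frac{n-3}2\,p_5.$$
For any polynomial $F$, the element $G_n+F(e_0,p_1,\dots,p_5)$ satisfies the equations for the roots $e_{i+1}-e_i$.

The reflection $s_\beta$ preserves the span of $e_0,\dots,e_3$. It fixes $e_j$ for $j\ge4$, and $e_j-e_i$ for $1\le i<j\le3$. Expanding the terms of $G_n$ with $i\le3<j$, we find
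$$(1-s_\beta)G_n=(1-s_\beta)\,\frac12\sum_{m=1}^5\binom5m\,p'_m\sum_{i=1}^3(-e_i)^{5-m}.$$
So the remaining equation $(1-s_\beta)(G_n+F)=\beta^5$ is a polynomial relation between $e_0,\dots,e_3,p_1',\dots,p'_5$ in which $n$ does not appear.

For $n=8$ the Weyl group is finite, and $\frac12\sum_{\alpha>0}\alpha^5$ is a solution. Its difference with $G_8$ is symmetric in $e_1,\dots,e_8$, so it is of the form $F(e_0,p_1,\dots,p_5)$. For $n=8$ the elements $e_0,\dots,e_3,p'_1,\dots,p'_5$ are algebraically independent. So the relation holds identically, and the same $F$ works for every $n$. ∎

### 3.3. Type $E_n$ and the complete list

Number the vertices of $E_n$ so that $1,3,4,\dots,n$ is a path and $2$ is attached to $4$. Put
$$\nu_0=\rho,\qquad\nu_1=\rho-3\omega_1,\qquad\nu_2=\rho-5\omega_1.$$
These are conjugate to dominant weights, since
$$s_3s_1\nu_1=\rho-\omega_4,\qquad s_5s_2s_4s_3s_1\nu_2=\rho-\omega_4-\omega_6.\tag{3.3.0}$$

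**3.3.1. Proposition.** *Let $\Gamma=E_n$ with $n\ge10$.*

*(a) We have*
$$c_1-c_0=\frac{6n(n-3)}{n-9},\qquad c_2-c_0=\frac{10(n+1)(n-4)}{n-9}.$$
*In particular $c_0<c_1<c_2$.*

*(b) The weights of $M_D$ lie in $W\nu_D$, and $\nu_D$ is the only point of this orbit on the line $\rho+\mathbb C\omega_1$.*

*Proof.* Take for $\Delta$ the system $E_8$. The orthogonal complement $U$ of $V_0$ has the basis $\delta,\alpha_{10},\dots,\alpha_n$. Let $Y^0_d$ be the space of harmonic polynomials of degree $d$ on $V_0$. For $d=0,1,2$ these are irreducible $W(E_8)$-modules, of dimensions $1,8,35$.

The module $Y^0_D$ occurs exactly once in $M_D$, inside $Y_D$. Since $U$ commutes with $W(E_8)$ in $\mathbf H$, it acts on $Y^0_D$ by a weight $\mu\in U$. We compute $\mu$, and then $c_D-(\mu,\mu)$.

For $j\ge10$ the reflection $s_j$ fixes $Y_D^0$, so $(\mu,\alpha_j)=1$ by (2.1.1). Let $\xi,\eta\in V_0$ be isotropic with $(\xi,\eta)=1$. By (2.4.2) we have $\delta\cdot\xi^D=R_\delta\xi^D$. Evaluating at $\eta$ gives
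$$(\mu,\delta)=R\big((\delta,\alpha)(1-(\xi,\alpha)(\eta,\alpha))^D\big).$$
By 3.2.1 and the divergence theorem, the linear form $g\mapsto R((\delta,\alpha)g(y(\alpha)))$ on even polynomials of degree $\le4$ is proportional to the mean over the ball of radius $\sqrt2$ in $\mathbb R^8$. The factor is $(\rho,\delta)=30$. Choose $\eta=\bar\xi$. Then the function $u=(\xi,\cdot)(\eta,\cdot)$ on the ball has the density $4(1-u)^3$ on $[0,1]$. Therefore
$$(\mu,\delta)=\frac{120}{4+D}=30,\ 24,\ 20\qquad(D=0,1,2).$$

Let $\mathfrak m$ be the maximal ideal of $\mathrm{Sym}(U)$ at $\mu$, and put $N=M_D/\mathfrak mM_D$. This is a module over the graded Hecke algebra of $E_8$, whose Casimir element acts by $c_D-(\mu,\mu)$. It is a quotient ring of $\mathrm{Sym}(V_0)$ spanned in degrees $\le D$. So $\mathrm{gr}\,N$ is a quotient ring of $Y^0_{\le D}$.

The module $N$ contains $Y^0_D$, because $\mathfrak m$ kills this isotypic component. Hence $\mathrm{gr}\,N$ is nonzero in each degree $\le D$, and $N\simeq Y_{\le D}^0$ as a $W(E_8)$-module.

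The proof of 2.4.3(c) now applies to $N$, with $n=8$, with $R$ the half sum over the positive roots, and with $\varepsilon=-1\in W(E_8)$. There are 120 positive roots, and their half sum has square 620. So $R\otimes R$ takes an odd function $f$ of $(\alpha,\beta)$ to $30f(2)+560f(1)$. The series in 2.4.3(c) is $2(1+7t+28t^2+\cdots)$ for $(\alpha,\beta)=2$, and $1+4t+10t^2+\cdots$ for $(\alpha,\beta)=1$. We get
$$c_D-(\mu,\mu)=620,\ 380,\ 260\qquad(D=0,1,2).$$

On the other hand, $(\rho-t\omega_1,\delta)=30-2t$, and the projection of $\rho-t\omega_1$ to $V_0$ has square $620-92t+4t^2$. Taking $t=0,3,5$, we see that $\mu$ is the projection of $\nu_D$ to $U$, and that $c_D=(\nu_D,\nu_D)$.

Put $p=n-9$. Splitting off the span of $\alpha_{10},\dots,\alpha_n$, which is of type $A_p$, gives
$$(\mu,\mu)=\frac{p(p+1)(p+2)}{12}-\frac{p+1}p\Big((\mu,\delta)+\frac p2\Big)^2.$$
Part (a) follows.

Let $J=\{2,\dots,n\}$, which is of type $D_{n-1}$. Restrict $M_D$ to the subalgebra generated by $W_J$ and $S$. The trivial representation of $W_J$ occurs $D+1$ times, and at most once in each composition factor. The reflection representation occurs $D$ times, since $W_J$ has no cubic invariant. So some composition factor has a fixed vector $v$ and does not contain the reflection representation.

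For $x$ in the span of the $\alpha_j$, $j\in J$, the vector $(x-(\rho,x))v$ depends equivariantly on $x$, so it vanishes. Thus $M_D$ has a weight $\lambda$ on the line $\rho+\mathbb C\omega_1$.

Only two points of this line have square $c_D$. They are $\nu_D$ and $-w_J\nu_D$, where $w_J$ is the longest element of $W_J$. We have $(\delta,\alpha_i)\le0$ for all $i$, so $\delta$ is positive on $W\nu_D$ by (3.3.0). It is therefore negative on the orbit of $-w_J\nu_D$. But $M_D$ has a weight at which $\delta$ takes the value $(\mu,\delta)>0$, and all its weights lie in one orbit. So $\lambda=\nu_D$, and (b) follows. ∎

**3.3.2. Theorem.** *Let $\Gamma$ be any connected simply laced diagram of indefinite type, and let $k_i=1$. The finite dimensional simple spherical $\mathbf H$-modules are the following.*

*(a) For $E_n$, they are $M_0$, $M_1$, $M_2$, of dimensions $1$, $n+1$, $n(n+3)/2$.*

*(b) For any other star or crown, they are $M_0$ and $M_1$.*

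*(c) Otherwise there is only the one dimensional module.*

*Proof.* Let $M$ be such a module with $\dim M>1$. It is a quotient $\bar{\mathbf P}/\mathcal J$ as in 2.3. The ideal $\mathrm{gr}\,\mathcal J$ has finite codimension and does not contain $Y_1$. So $1\in\mathrm{WN}$ by 2.3.1. By 3.1.1, the diagram is a star or a crown, and the form is nondegenerate. This proves (c).

By 2.5.1, 3.2.2 and 3.3.1(a), it remains to check that $c_1\ne c_0$ in case (b). If not, $M_0$ is a quotient of $M_1$, so all weights of $M_1$ lie in $W\rho$. On this orbit $\delta\ge(\rho,\delta)>0$. Hence $\mathrm{tr}(\delta)\ge(n+1)(\rho,\delta)$. But 2.1.2(c) gives $\mathrm{tr}(\delta)=(n-1)(\rho,\delta)$, a contradiction. ∎

**3.3.3. Remark.** The numbers $30,24,20$ above are the three largest elliptic numbers of $E_8$, see [VV, sec. 1.1]. The module $M_1$ is the analogue of the sub-Coxeter module of [VV, sec. 3.5]. The numbers $\frac12(c_D-c_0)$ are the Laplace eigenvalues of [GRV], continued to $n\ge10$.

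## 4. $p$-adic Hecke algebras and Eisenstein series

We keep the assumptions of section 3, and the form is nondegenerate. Let $\mathcal O$ be the ring of complex valued real analytic functions on $V_{\mathbb R}$.

Call an ideal of $\mathcal O$ *finite* if it contains all functions vanishing to a given order on some finite set. Polynomials realize all jets on a finite set. So intersection with $S$ identifies the finite ideals with the ideals of $S$ of finite codimension and real support. This identification preserves stability under $(\alpha_i-1)\partial_i$, because a jet of $\partial_if$ at $\lambda$ depends only on jets of $f$ at $\lambda$ and $s_i\lambda$.

### 4.1. The affine Hecke algebra

Let $\Lambda$ be the root lattice, $\mathbb T=\mathrm{Hom}(\Lambda,\mathbb C^\times)$, and $q>1$. The affine Hecke algebra $\mathcal H$ is generated by $\mathbb C\Lambda$ and elements $T_i$, subject to the braid relations and to
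$$(T_i-q)(T_i+1)=0,\qquad T_if-s_i(f)T_i=(q-1)\frac{f-s_if}{1-e^{-\alpha_i}}.$$
A module is spherical if it is generated by a vector on which each $T_i$ acts by $q$. A weight is *positive* if it takes positive real values on $\Lambda$.

**4.1.1. Theorem.** *(a) Apart from points of finite order, only finitely many points of $\mathbb T$ are weights of finite dimensional $\mathcal H$-modules.*

*(b) The finite dimensional simple spherical $\mathcal H$-modules with positive weights are in bijection with the modules in 3.3.2. The bijection preserves dimensions and takes a weight $\lambda$ to $q^\lambda$.*

*Proof.* (a) The $i$-walls are now given by $e^{\alpha_i}=q^{\pm1}$, and the intertwiners show as before that sets of weights are saturated. Let $\mathbb T_c$ be the compact torus. Apply the proof of 2.2.1(a) to the finite saturated subsets of $\mathbb T\setminus\mathbb T_c$, with cosets of subtori in place of affine subspaces. Two distinct cosets of the same dimension meet in finitely many smaller cosets, so the argument is unchanged. At the end, map to $\mathbb P(V)$ by $\log|\cdot|$. Thus only finitely many weights lie outside $\mathbb T_c$.

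No wall meets $\mathbb T_c$. So a weight in $\mathbb T_c$ is fixed by a subgroup of finite index in $W$. The fixed points of such a subgroup form an algebraic subgroup of $\mathbb T$ with zero Lie algebra, by 1.1.1. It is therefore finite.

(b) The spherical modules are the quotients of $\mathbb C\Lambda$ by the ideals stable under the operators
$$q-T_i=\frac{e^{\alpha_i}-q}{e^{\alpha_i}-1}\,(1-s_i).$$
Embed $\mathbb C\Lambda$ in $\mathcal O$ by $e^\gamma\mapsto q^{(\gamma,\cdot)}$. As for $S$, this identifies the finite ideals with the ideals of finite codimension and positive support. The operator $q-T_i$ becomes $(\alpha_i-1)\partial_i$ multiplied by a unit of $\mathcal O$. So the stable ideals correspond. Finally, the weights of finite dimensional $\mathbf H$-modules are real by 2.2.1(a). ∎

### 4.2. Finite constant terms

Let $\zeta^*(x)=\pi^{-x/2}\Gamma(x/2)\zeta(x)=\zeta^*(1-x)$ be the completed Riemann zeta function. On the real line it has no zero, and its only poles are simple poles at $0$ and $1$.

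Langlands' expression for the constant term of the Borel Eisenstein series with parameter $-\nu$ is, up to the factor $e^{(\rho,v)}$, the formal sum
$$\sum_{w\in W}a_w(\nu)\,e^{-(w\nu,v)},\qquad a_w(\nu)=\prod_{\alpha>0,\ w\alpha<0}\frac{\zeta^*(1+(\nu,\alpha))}{\zeta^*((\nu,\alpha))}.$$
See [FK2, (17)]. For real $\nu$, the factor attached to $\alpha$ has a simple zero at $(\nu,\alpha)=1$, a simple pole at $(\nu,\alpha)=-1$, and no other zero or pole.

Let $\nu(\epsilon)=\nu+\epsilon\nu'$ be a real line on which no positive root is identically $-1$. We say that the constant term *collapses at $\nu$* along this line if there is an integer $r$ with the following two properties.

- All but finitely many $a_w(\nu(\epsilon))$ are $O(\epsilon^{r+1})$.
- The sum of the remaining terms is $\epsilon^rC(v)+O(\epsilon^{r+1})$, with $C\ne0$.

**4.2.1. Theorem.** *(a) If the constant term collapses at $\nu$, then $\nu$ is $W$-conjugate to a weight of one of the modules $M_D$ in 3.3.2. Up to a scalar, the function $C$ depends only on $D$. Its derivatives span a space of dimension $\dim M_D$.*

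*(b) For $E_n$, $n\geq 10$, the constant term collapses at $\rho-2s\omega_1$ along the line $\rho+\mathbb R\omega_1$ iff $s\in\{0,\frac32,\frac52\}$. Every constant term which collapses, along any real line, is proportional to one of these three.*

*Proof.* (a) For $f\in\mathcal O$, expand $\sum_wa_w(\nu(\epsilon))f(w\nu(\epsilon))$ modulo $\epsilon^{r+1}$. Each coefficient is a finite combination of derivatives of $f$ at points of $W\nu$. Such a linear form is determined by its values on exponentials. So the coefficients below $\epsilon^r$ vanish. The coefficient $\tau(f)$ of $\epsilon^r$ is a nonzero linear form, with $C(v)=\tau(e^{-(\cdot,v)})$.

Let $\mathcal J=\{f;\ \tau(f\mathcal O)=0\}$. This is a proper finite ideal. It contains $Q-Q(\nu)$, because $Q(w\nu(\epsilon))=Q(\nu)+O(\epsilon)$.

The function $\theta(x)=1/(x\zeta^*(x))$ is analytic on $\mathbb R$, and its only zero is a simple one at $x=1$. It satisfies
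$$\theta(x)+\frac{\zeta^*(1+x)}{\zeta^*(x)}\,\theta(-x)=0.$$
Group the terms $w$ and $s_iw$. This identity shows that $\tau$ vanishes on $\theta(\alpha_i)g$ for every $s_i$-invariant $g\in\mathcal O$. For $f\in\mathcal J$ and $g\in\mathcal O$ we get
$$0=\tau\big(\theta(\alpha_i)\,\partial_i(fg)\big)=\tau\big(\theta(\alpha_i)\,\partial_i(f)\,s_i(g)\big).$$
Hence $\mathcal J$ is stable under $(\alpha_i-1)\partial_i$.

By 2.5.1 and 3.3.2, the quotient $\mathcal O/\mathcal J$ is one of the simple modules $M_D$. Its weights lie in $W\nu$. The derivatives of $C$ correspond to the linear forms $\tau(f\,\cdot)$ with $f\in S$, so they span a space of dimension $\dim M_D$.

Let $\tau'$ arise from another line, with the same $D$. The bilinear form $\tau(fg)$ on $M_D$ is nondegenerate. So $(\tau'-z\tau)(fg)$ is degenerate for some $z\in\mathbb C$. By the argument above, its radical is a submodule. Since $M_D$ is simple, we get $\tau'=z\tau$.

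(b) By (a) and 3.3.1(b), it is enough to prove the collapse at $\nu_D$, for $D=0,1,2$. Let $J=\{2,\dots,n\}$. On the line $\rho+\mathbb R\omega_1$, the coefficient $a_w$ vanishes identically unless $w$ lies in the set $W^J$ of elements with $w\alpha_j>0$ for all $j\in J$.

By (3.3.0), exactly $D$ positive roots take the value $-1$ at $\nu_D$. The following $D+1$ roots take the value $1$. We write, for instance, $134$ for $\alpha_1+\alpha_3+\alpha_4$.
$$D=0:\ 1;\qquad D=1:\ 1234,\ 1345;\qquad D=2:\ 123445,\ 123456,\ 134567.$$
If $w\in W^J$ makes all of them negative, then $a_w=O(\epsilon)$.

Let $\gamma=\alpha_1+\sum_{j\in J} b_j\alpha_j$ be one of these roots. We claim that only finitely many $w\in W^J$ have $w\gamma>0$. For such a $w$, the point $w^{-1}\rho$ lies in the cone generated by $\omega_1$ and the $\omega_j-b_j\omega_1$, $j\in J$. These generators are conjugate to fundamental weights. Indeed, applying simple reflections gives the following.

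| weight | $\omega_2-\omega_1$ | $\omega_3-\omega_1$ | $\omega_4-\omega_1$ | $\omega_5-\omega_1$ | $\omega_6-\omega_1$ | $\omega_7-\omega_1$ | $\omega_4-2\omega_1$ |
|---|---|---|---|---|---|---|---|
| conjugate to | $\omega_n$ | $\omega_1$ | $\omega_3$ | $\omega_2$ | $\omega_1$ | $\omega_n$ | $\omega_{n-1}$ |

So each generator is negative on only finitely many positive roots. The inversion set of $w$ therefore lies in a fixed finite set, which proves the claim. Thus almost all $a_w$ are $O(\epsilon)$.

It remains to see that the sum is not $O(\epsilon)$. Since $a_1=1$, it is enough to check that no other element of $W^J$ fixes $\nu_D$. This is clear for $D=0$. For $D=1$, the stabilizer is generated by the reflection in $134$, which makes $\alpha_4$ negative. For $D=2$, it is generated by the reflections in the orthogonal roots $12345$ and $13456$. Each of its nontrivial elements makes $\alpha_5$ or $\alpha_6$ negative. ∎

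**4.2.2. Remark.** For $n=10$ and $n=11$, the dimensions $11,65$ and $12,77$ of $M_1,M_2$ are the numbers of terms found in [FK2, table 2] at $s=\frac32,\frac52$. That table also has finitely many terms at $s=\frac12,2,3$. By 4.2.1(b), those terms add up to zero.

## A. Appendix

### A.1. Proof of 1.1.1

Since $\Gamma$ is connected, $W$ acts irreducibly on $\bar V$. If its image were relatively compact, it would preserve a positive definite form. By Schur's lemma this form would be proportional to $(\ ,\ )$, which is absurd. In particular the image is infinite.

Let $G$ be its Zariski closure, and $\mathfrak g\subset\Lambda^2\bar V$ the Lie algebra of $G$. Let $\Phi$ be the set of the $\alpha\in\mathcal C$ with $s_\alpha\in G$. If $\alpha,\beta\in\Phi$ and $(\alpha,\beta)\notin[-2,2]$, then $s_\alpha s_\beta$ is a rotation of infinite order. So $\alpha\wedge\beta\in\mathfrak g$, and $G$ contains the orthogonal group of the plane spanned by $\alpha,\beta$. Such a pair exists, because some function $g\mapsto(g\alpha_i,\alpha_j)$ is not constant on the identity component of $G$.

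Let $U$ be a maximal nondegenerate subspace of dimension $\ge2$ with $O(U)\subset G$. Put $Z=\{z\in U^\perp;\ U\wedge z\subset\mathfrak g\}$. By maximality, $Z$ is totally isotropic.

We claim that every $\alpha\in\Phi$ lies in $U^\perp$ or in $U\oplus Z$. Write $\alpha=u+z$ with $0\ne u\in U$ and $z\in U^\perp$. The function $g\mapsto(g\alpha,\alpha)$ is not constant on some connected component of $O(U)$. On this component $\alpha\wedge g\alpha\in\mathfrak g$ for a Zariski dense set of $g$, hence for all $g$. So $(u-gu)\wedge z\in\mathfrak g$ for some $g$ with $gu\ne u$. Since $O(U)$ acts irreducibly on $U$, we get $z\in Z$.

Suppose that $0\ne z\in Z$, and choose $i$ with $(\alpha_i,z)\ne0$. Then $\alpha_i\in U^\perp$ by the claim. For $0\ne u\in U$, the vector $\exp(u\wedge z)\alpha_i$ lies in $\Phi$, and it is orthogonal neither to $U$ nor to $z$. This contradicts the claim.

So $Z=0$, and each $\alpha_i$ lies in $U$ or in $U^\perp$. As $\Gamma$ is connected, $U=\bar V$. ∎

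### A.2. Proof of 2.3.2

Put $r=\dim\bar V$. The functions $\alpha\mapsto\ell(\partial_\alpha)$, for $\ell\in E^*$, form a submodule of $\mathbb C[\mathcal C]=\bigoplus_dY_d$. By complete reducibility, it is enough to find one of them with a nonzero component in $Y_{2j+1}$.

Choose orthonormal coordinates $y_1,\dots,y_r$, and restrict to the real sphere $\sum y_a^2=2$. Put $z=(y_1+\sqrt{-1}\,y_2)/\sqrt2$ and $u=z\bar z$. The linear forms $z,\bar z$ are given by isotropic vectors $\xi,\eta$ with $(\xi,\eta)=1$. Evaluating $\partial_\alpha(\xi^{D+1})$ at $\eta$ gives the function
$$\frac{1-(1-u)^{D+1}}{\bar z}=z\sum_{m=0}^D(1-u)^m.$$

The functions $z\,p(u)$ with $\deg p\le j$ are exactly the polynomials of degree $\le2j+1$ on the sphere which are invariant under $O(r-2)$ and have weight one for $SO(2)$. Their hermitian product is proportional to the product of polynomials on $[0,1]$ for the weight $\varpi(u)=u(1-u)^{r/2-2}$. So, if $p_j$ is the orthogonal polynomial of degree $j$ for this weight, then $z\,p_j(u)\in Y_{2j+1}$.

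Normalize $p_j$ by Rodrigues' formula $p_j\varpi=\frac{d^j}{du^j}\big(u^j(1-u)^j\varpi\big)$. Integrating by parts gives
$$\int_0^1(1-u)^mp_j\,\varpi\,du=m(m-1)\cdots(m-j+1)\int_0^1u^j(1-u)^m\,\varpi\,du.$$
This is zero for $m<j$ and positive for $m\ge j$. So the sum over $0\le m\le D$ is positive whenever $j\le D$. ∎
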